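\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\mbR}{{\mathbb{R}}}

\begin{document}

\title{A short proof of the Jacobian inequality\\ for gradient maps on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
On the sphere with the squared distance as cost,
the Jacobian determinant of a gradient map is log-concave
along convex combinations of cost-convex potentials.
Sei deduced this inequality from the non-negative cross-curvature of the sphere.
We prove it directly.
Once the Jacobian is expanded by Euler's formulas for the sine and the cotangent,
the required concavity can be read off term by term.
The same expansion gives a modulus of concavity
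for the log-likelihood of the spherical gradient model,
and it extends to compact symmetric spaces.
\end{abstract}

\section{Introduction}

For the squared distance cost, an optimal transport map
is the gradient map of a cost-convex potential.
This was shown by \cite{brenier1991} in Euclidean space
and by \cite{mccann2001} on compact Riemannian manifolds.
\cite{cordero2001} computed the Jacobian determinant of such a map
and bounded it from below along the segment joining the potential to zero.
On the sphere, \cite{sei2009} treated the segment joining two arbitrary
cost-convex potentials and proved that the Jacobian determinant is log-concave along it.
The purpose of this paper is to give a short and self-contained proof
of this \textit{Jacobian inequality} (Theorem~\ref{thm:Jacobian}).

The original proof draws on the regularity theory initiated by \cite{ma2005}.
It starts from the theorem of \cite{kim2012} and \cite{figalli2009}
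that the sphere has non-negative cross-curvature,
a sign condition on fourth derivatives of the cost.
This condition is integrated to a global inequality, the convexity of the sliding mountain,
which is then differentiated twice to compare Hessians of the cost.
The main difficulty lies in the cross-curvature theorem.
Kim and McCann prove it by a delicate analysis of trigonometric expressions,
and \cite{delanoe2013} give a direct proof for all positively curved
locally symmetric spaces.
\cite{lebedeva2019} obtain it in another way, from a metric comparison
inherited by quotients of Hilbert space.
See also \cite{leger2024} for a synthetic treatment,
and \cite{blower2020} for a related concavity computation on the sphere.

Our proof uses none of these results.
We keep the factorization of the Jacobian due to \cite{cordero2001}
and, like Sei, finish with the concavity of the log-determinant.
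Everything in between is replaced by one observation:
Euler's expansion writes the Hessian of the cost as the identity
minus a sum of terms of the form
\[
 \frac{|\mbox{linear function}|^2}{\mbox{positive concave function}},
\]
and every such quotient is convex.
The expansion has been used for other spherical comparison inequalities,
for instance by \cite{schoetz2026},
but we do not know of an earlier appearance of this argument.

Section~\ref{sec:main} states the key lemma and the theorem,
and Section~\ref{sec:appl} recalls their use in directional statistics.
The proofs are collected in Section~\ref{sec:proof}.
Subsections~\ref{subsec:concave} and~\ref{subsec:theorem}
contain the entire proof of the theorem, including the Jacobian formula.
Other manifolds are considered in Section~\ref{sec:discussion}.

\section{Main theorem} \label{sec:main}

We regard $S^n$ as the unit sphere of $\mbR^{n+1}$,
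with geodesic distance $d$ and cost $c=d^2/2$.
The \textit{$c$-transform} of $\phi:S^n\to\mbR$ is
$\phi^c(y)=\sup_x\{-c(x,y)-\phi(x)\}$,
and $\phi$ is \textit{$c$-convex} if $(\phi^c)^c=\phi$.
At points where $\phi$ is differentiable, its \textit{gradient map} is
\[
 G_\phi(x)\ =\ \exp_x(\nabla\phi(x)),
 \quad\mbox{where}\quad
 \exp_x(v)\ =\ (\cos|v|)\,x+\frac{\sin|v|}{|v|}\,v.
\]
Jacobian determinants are taken in positively oriented orthonormal bases.
We write $A\succeq A'$ when $A-A'$ is non-negative definite, and we set $\log0=-\infty$.

Hessians may be understood in the classical or in the Alexandrov sense.
In either case, if $\phi$ has gradient $v$ and Hessian $A$ at $x$, then
\begin{itemize}
 \item[(a)] $\phi(\exp_x\xi)=\phi(x)+v^\top\xi+\frac12\xi^\top A\xi+o(|\xi|^2)$
 as $\xi\to0$ in $T_xS^n$;
 \item[(b)] the field $\nabla\phi$, on the set where it exists,
 is differentiable at $x$ with covariant derivative $A$.
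\end{itemize}
For semiconvex functions, which include $c$-convex functions and their convex combinations,
either property characterizes the Alexandrov Hessian
(\citealp[Section~3]{cordero2001}; \citealp[Chapter~14]{villani2009}).
The differential of $G_\phi$ is understood as in (b).

Fix $x\in S^n$ and let $B=\{v\in T_xS^n\mid |v|<\pi\}$.
For $v\in B\setminus\{0\}$, put $r=|v|$, let $P$ be the orthogonal projection
of $T_xS^n$ onto $\mbR v$, and define
\[
 \sigma(v)\ =\ \left(\frac{\sin r}{r}\right)^{n-1},
 \qquad
 H(v)\ =\ P+(r\cot r)(I-P).
\]
We also set $\sigma(0)=1$ and $H(0)=I$.

\begin{lem}[Concavity of the two factors] \label{lem:concave}
 The function $\log\sigma$ is concave on $B$.
 So is the function $v\mapsto\xi^\top H(v)\xi$, for each $\xi\in T_xS^n$.
\end{lem}

\begin{rem}
 Both assertions are known.
 The first is in \cite{sei2009}.
 The second is equivalent to the non-negative cross-curvature of the sphere
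 (see Section~2 of \citealp{kim2012}).
 Our contribution is the proof in Subsection~\ref{subsec:concave}.
\end{rem}

Given $\phi_0$ and $\phi_1$, write $\phi_t=(1-t)\phi_0+t\phi_1$
and let $J_t(x)$ be the Jacobian determinant of $G_{\phi_t}$ at $x$.

\begin{thm}[Jacobian inequality; \citealp{sei2009}] \label{thm:Jacobian}
 Suppose that $\phi_0$ and $\phi_1$ are $c$-convex,
 that both have a Hessian at $x\in S^n$,
 and that $|\nabla\phi_0(x)|<\pi$ and $|\nabla\phi_1(x)|<\pi$.
 Then $J_t(x)\geq0$, and $t\mapsto\log J_t(x)$ is concave on $[0,1]$.
 In particular,
 \[
  \log J_t(x)\ \geq\ (1-t)\log J_0(x)+t\log J_1(x),
  \quad 0<t<1.
 \]
\end{thm}

\section{Application to directional statistics} \label{sec:appl}

In the \textit{spherical gradient model} of \cite{sei2009},
a density is obtained by pulling back the uniform measure by a bijective gradient map.
The potentials have the form $\phi_\theta=\sum_{i=1}^p\theta_i\phi_{(i)}$,
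where $\theta$ ranges over a convex set $\Theta\subset\mbR^p$
on which $\phi_\theta$ is $c$-convex.
The log-likelihood of data $x(1),\ldots,x(N)$ is
\[
 \ell(\theta)\ =\ \sum_{j=1}^N\log\mathrm{Jac}\bigl(G_{\phi_\theta}(x(j))\bigr).
\]
Sei used Theorem~\ref{thm:Jacobian} to show that $\ell$ is concave.
Our proof also supplies a modulus.

\begin{cor} \label{cor:likelihood}
 Assume that every $\phi_{(i)}$ has a Hessian at each data point,
 and that $|\nabla\phi_\theta(x(j))|<\pi$ for all $j$ and all $\theta\in\Theta$.
 Then
 \[
  \ell(\theta)+\frac{n-1}{6}\sum_{j=1}^N|\nabla\phi_\theta(x(j))|^2
 \]
 is a concave function of $\theta\in\Theta$.
\end{cor}

Parameter sets $\Theta$ are constructed by means of the next lemma,
due to \cite{sei2009} and \cite{figalli2011}.
It plays no part in our proof of Theorem~\ref{thm:Jacobian},
but it too has a short direct proof, which we include.

\begin{lem}[Convexity of the set of potentials] \label{lem:convex}
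 The $c$-convex functions on $S^n$ form a convex set.
\end{lem}

\section{Proofs} \label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:concave}} \label{subsec:concave}

For $0\leq r<\pi$, Euler's product for the sine and its logarithmic derivative give
\begin{align}
 \log\frac{\sin r}{r}
 \ =\ \sum_{k=1}^\infty\log\left(1-\frac{r^2}{k^2\pi^2}\right),
 \qquad
 r\cot r
 \ =\ 1-\sum_{k=1}^\infty\frac{2r^2}{k^2\pi^2-r^2}.
 \label{eqn:Euler}
\end{align}
With $r=|v|$, each term of the first series is the logarithm
of a positive concave function of $v\in B$.
Hence $\log\sigma$ is concave.

Next let $|\xi|=1$, and let $L$ be the orthogonal projection onto $\xi^\perp$.
Since $r^2\xi^\top(I-P)\xi=|v|^2-(\xi^\top v)^2=|Lv|^2$,
the second series yields
\[
 \xi^\top H(v)\xi
 \ =\ 1-2\sum_{k=1}^\infty\frac{|Lv|^2}{k^2\pi^2-|v|^2}.
\]
Completing the square in $u\in T_xS^n$, we have
\[
 \frac{|Lv|^2}{k^2\pi^2-|v|^2}
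 \ =\ \max_{u}\left\{2u^\top Lv+|u|^2\left(|v|^2-k^2\pi^2\right)\right\}.
\]
The right-hand side is a maximum of convex functions of $v$, so it is convex.
Hence $\xi^\top H(v)\xi$ is concave.
\qed

\subsection{Proof of Theorem~\ref{thm:Jacobian}} \label{subsec:theorem}

The two lemmas below are the spherical case of Proposition~4.1 of \cite{cordero2001}.
We verify them directly.

\begin{lem}[Jacobian formula] \label{lem:formula}
 Let $V$ be a tangent vector field with $V(x)=v\in B$
 and with covariant derivative $A$ at $x$, in the sense of (b).
 Then the differential of $F(z)=\exp_z(V(z))$ at $x$ is
 \[
  dF\ =\ D\,(H(v)+A),
 \]
 where $D:T_xS^n\to T_{F(x)}S^n$ is linear and $\det D=\sigma(v)>0$.
\end{lem}

\begin{proof}
 If $v=0$, then $F(z)=z+V(z)+O(|V(z)|^2)$ and $dF=I+A$.
 Otherwise write $V=re$ near $x$ with $|e|=1$,
 so that $F=(\cos r)z+(\sin r)e$.
 Let a dot denote the derivative at $x$ in the direction $\xi\in T_xS^n$.
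 The tangential part of $\dot V=\dot re+r\dot e$ is $A\xi$,
 while $|e|=1$ and $z^\top e=0$ give $e^\top\dot e=0$ and $x^\top\dot e=-e^\top\xi$.
 Thus
 \[
  \dot r\ =\ e^\top A\xi,
  \qquad
  \dot e\ =\ r^{-1}(I-P)A\xi-(e^\top\xi)x.
 \]
 With $e'=-(\sin r)x+(\cos r)e$, we obtain
 \begin{align*}
  \dot F
  &\ =\ \dot r e'+(\cos r)\xi+(\sin r)\dot e
  \\
  &\ =\ \{e^\top(\xi+A\xi)\}\,e'
  +\frac{\sin r}{r}(I-P)\{(r\cot r)\xi+A\xi\}.
 \end{align*}
 This is the claim with $D=U\{P+(\sin r/r)(I-P)\}$,
 where $U$ is the rotation in the plane of $x$ and $e$
 that takes $(x,e)$ to $(F(x),e')$.
\end{proof}

\begin{lem}[Second-order condition] \label{lem:positive}
 If a $c$-convex function $\phi$ has gradient $v\in B$ and Hessian $A$ at $x$,
 then $H(v)+A\succeq0$.
\end{lem}

\begin{proof}
 Since $\phi^c$ is Lipschitz, the supremum in $\phi(x)=(\phi^c)^c(x)$
 is attained at some $y$.
 Then $c(\cdot,y)+\phi$ takes its minimum value $-\phi^c(y)$ at $x$.
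 We cannot have $y=-x$, because $c(\cdot,-x)$ decreases at rate $\pi>|v|$
 in every direction from $x$.
 So $V(z)=-\nabla_zc(z,y)=\exp_z^{-1}(y)$ is smooth near $x$,
 and the first-order condition for a minimum is $V(x)=v$.
 As $\exp_z(V(z))$ is constant, Lemma~\ref{lem:formula} shows that
 the covariant derivative of $V$ at $x$ is $-H(v)$.
 That is, $H(v)$ is the Hessian of $c(\cdot,y)$ at $x$.
 By (a), the second-order condition for a minimum is $H(v)+A\succeq0$.
\end{proof}

We can now conclude.
Let $\mathcal{C}$ be the set of pairs $(v,A)$
with $v\in B$, $A$ symmetric and $H(v)+A\succeq0$.
By Lemma~\ref{lem:concave}, the map $(v,A)\mapsto H(v)+A$
is concave for the order $\succeq$, so $\mathcal{C}$ is convex.
On non-negative definite matrices, $\log\det$ is non-decreasing and concave.
Therefore both terms of
\begin{align}
 \log\sigma(v)+\log\det(H(v)+A)
 \label{eqn:logJ}
\end{align}
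are concave on $\mathcal{C}$.
The gradient and Hessian $(v_t,A_t)$ of $\phi_t$ at $x$ are affine in $t$.
They lie in $\mathcal{C}$ for $t=0,1$ by Lemma~\ref{lem:positive},
and hence for all $t\in[0,1]$.
Lemma~\ref{lem:formula} gives $J_t(x)=\sigma(v_t)\det(H(v_t)+A_t)\geq0$.
So $\log J_t(x)$ is the restriction of (\ref{eqn:logJ}) to a segment in $\mathcal{C}$,
and it is concave.
\qed

\subsection{Proof of Corollary~\ref{cor:likelihood}}

Put $u_k=|v|^2/(k\pi)^2$. Then $\sum_ku_k=|v|^2/6$, and (\ref{eqn:Euler}) gives
\[
 \log\sigma(v)+\frac{n-1}{6}|v|^2
 \ =\ (n-1)\sum_{k=1}^\infty\{\log(1-u_k)+u_k\}.
\]
Each summand is a concave non-increasing function of $u_k\in[0,1)$,
and $u_k$ is convex in $v$.
Thus (\ref{eqn:logJ}) remains concave after adding $(n-1)|v|^2/6$.
At each data point the pair $(v,A)$ is linear in $\theta$
and lies in $\mathcal{C}$ by Lemma~\ref{lem:positive}.
Summing over the data proves the claim.
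\qed

\subsection{Proof of Lemma~\ref{lem:convex}}

Fix $x$. We first show that, for every $z\in S^n$, the function
$h_z(v)=c(z,\exp_xv)-|v|^2/2$ is concave on $T_xS^n$.
This is the sliding-mountain property of \cite{kim2012}.
The change of path used below is a concrete form of the Hilbert quotient construction
\citep{terng1995} on which \cite{lebedeva2019} rely.

The skew-symmetric matrix $\Omega_v=vx^\top-xv^\top$ has operator norm $|v|$
and satisfies $\mathrm{e}^{\Omega_v}x=\exp_xv$.
The smooth paths $[0,1]\to S^n$ from $z$ to $\exp_xv$
are exactly those of the form $s\mapsto\mathrm{e}^{s\Omega_v}g(s)$,
where $g$ is a smooth path from $z$ to $x$.
Since $c$ is the least energy of a connecting path,
\[
 h_z(v)\ =\ \inf_g\ \frac12\int_0^1
 \left\{|g'(s)+\Omega_vg(s)|^2-|v|^2\right\}ds.
\]
The integrand is a quadratic polynomial in $v$
whose leading part $|\Omega_vg|^2-|v|^2$ is non-positive.
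Hence $h_z$ is an infimum of concave functions, and so it is concave.

Let $\phi_0$ and $\phi_1$ be $c$-convex.
As in the proof of Lemma~\ref{lem:positive},
$x$ minimizes $c(\cdot,y_i)+\phi_i$ for some $y_i=\exp_xv_i$ with $|v_i|\leq\pi$.
Equivalently, $\phi_i(z)+h_z(v_i)\geq\phi_i(x)$ for all $z$.
Put $v_t=(1-t)v_0+tv_1$ and $y_t=\exp_xv_t$.
By concavity, $\phi_t(z)+h_z(v_t)\geq\phi_t(x)$ for all $z$.
Since $|v_t|\leq\pi$, this says that $x$ minimizes $c(\cdot,y_t)+\phi_t$.
Thus $\phi_t(x)=-c(x,y_t)-\phi_t^c(y_t)\leq(\phi_t^c)^c(x)$.
The reverse inequality always holds, and $x$ was arbitrary.
\qed

\section{Discussion} \label{sec:discussion}

\cite{sei2009} asked whether the Jacobian inequality holds
on every manifold of non-negative cross-curvature.
We do not settle this question.
However, the argument above applies to any compact connected locally symmetric space
of non-negative sectional curvature,
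such as a projective space, a Grassmannian or $SO(n)$.
Here the Jacobian is computed in a parallel orthonormal frame along the geodesic,
and the hypothesis $|\nabla\phi_i(x)|<\pi$ is dropped.

Let $R$ be the curvature tensor and put $K(v)\xi=R(\xi,v)v$.
For each $\xi$, the quadratic form $v\mapsto\xi^\top K(v)\xi$ is non-negative, hence convex.
So the set $B$ on which all eigenvalues of $K(v)$ are less than $\pi^2$ is convex,
and each $Q_k(v)=I-K(v)/(k\pi)^2$ is positive definite and concave on $B$.
The Jacobi equation $Y''+K(v)Y=0$ has constant coefficients in a parallel frame.
Solving it with $Y(0)=I$ and $Y'(0)=A$ gives Lemma~\ref{lem:formula},
with $D=(\sin\sqrt K)/\sqrt K$ and $H=\sqrt K\cot\sqrt K$.
By (\ref{eqn:Euler}),
\[
 \log\sigma\ =\ \sum_{k=1}^\infty\log\det Q_k,
 \qquad
 H\ =\ I+2\sum_{k=1}^\infty\left(I-Q_k^{-1}\right).
\]
Both $\log\det Q$ and $-Q^{-1}$ are non-decreasing and concave
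on positive definite matrices, so Lemma~\ref{lem:concave} holds.
Finally, if a $c$-convex function has gradient $v$ and Hessian $A$ at $x$,
then $s\mapsto\exp_x(sv)$ is minimizing on $[0,1]$,
its endpoint $y$ is outside the cut locus of $x$,
and $\mathrm{Hess}_x\,c(\cdot,y)+A\succeq0$
\citep[Lemma~3.3 and Proposition~4.1]{cordero2001}.
The absence of conjugate points gives $v\in B$,
and $\mathrm{Hess}_x\,c(\cdot,y)=H(v)$ as in Lemma~\ref{lem:positive}.
The last paragraph of Subsection~\ref{subsec:theorem} then applies unchanged.

\end{document}
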